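# Risk-aware Markov Decision Processes Using Linear Programs: A Short Proof for Cumulative Prospect Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brihaye, Chatterjee, Mohr and Weininger showed how to approximate the value of a Markov decision process (MDP) with a weighted reachability objective under cumulative prospect theory (CPT). Their running time is polynomial in the size of the MDP and exponential in the number of outcomes. Their proof collapses end components, approximates a Pareto frontier, and then optimizes over the approximation.

We give a short proof that needs none of these steps. First, we describe the achievable prospects exactly by one linear system on the original MDP. Second, we enumerate an interval for each tail probability and solve one linear program per choice. The only results we import are two textbook facts about linear inequalities. The proof improves the running time and also covers the standard weighting functions of Tversky and Kahneman, which are not Lipschitz-continuous.

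## I. Introduction

*Risk-aware Decision Making.* Cumulative prospect theory [2] evaluates a lottery after distorting both its payoffs and its tail probabilities. The result is not linear in the probabilities, so the usual methods for expected rewards in MDPs do not apply.

**Example I.1 (Motivating example).** Every day you are offered a fair coin toss that wins or loses 1€. You may accept once, or decline forever. With the standard CPT parameters, declining forever has value 0 and accepting has negative value. Yet accepting with a small overall probability has positive value (Ex. III.3). An algorithm must therefore handle both a non-linear objective and plays that never end. △

*The Known Proof.* The main theorem of Brihaye et al. [1, Thm. IV.10 and Cor. IV.11] concerns an MDP $\mathcal M$ with $k$ outcomes and largest absolute utility $u^*$. It states that the CPT-value can be approximated to precision $\varepsilon$ in time
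$$\mathrm{poly}(k,u^*,1/\varepsilon)^k\cdot\mathrm{poly}(|\mathcal M|).$$
Hence the problem is in EXPTIME and fixed-parameter tractable. Their proof, the only one we know, has four stages:

1. Collapse the maximal end components, and translate history-dependent strategies in both directions.
2. Identify the prospects with a Pareto frontier, and approximate it using the multi-objective theory of [3].
3. Intersect the approximate frontier with small hypercubes.
4. Compute a Lipschitz constant for the CPT-function, and propagate the errors of stages 2 and 3.

*Our contribution.*

- We give a self-contained proof of this theorem (Thm. IV.3). It consists of one flow characterization (Thm. III.1), one summation by parts (Lem. IV.2), and an enumeration. The base of the exponential drops from $O(k^{4.5}(u^*)^2/\varepsilon)$ to $O(\lceil u^*/\varepsilon\rceil)$.
- The same argument corrects two points in [1]. The Lipschitz property used there fails for the standard weighting functions, and we show that it is unnecessary (Sec. V-A). Also, memoryless strategies suffice for stopping MDPs, but general MDPs need one bit of memory (Sec. III-B).

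*Technical contributions.* The frontier never has to be constructed, because a linear program can test directly whether some strategy has its tail probabilities in given intervals. This leaves a single source of error. To justify the program without end components, we cut a strategy off after $n$ steps, where conservation of flow is evident, and pass to a limit point of the state distributions.

### Related Work

*Linear Programs for MDPs.* Describing strategies by flows is classical; see Hordijk and Kallenberg [4] and Etessami et al. [3]. Our system is closest to that of Brázdil et al. [5], from whom we take the idea of a strategy that switches once, at random, to a staying mode. Their analysis uses end components. Křetínský and Meggendorfer [6] combine guessed thresholds with flow programs for conditional value-at-risk.

*Non-convex Optimization.* Optimizing a function of a few linear forms by a grid of linear programs is a known technique; see Mittal and Schulz [7]. The summation by parts is standard for rank-dependent utility. It appears in [1, App. C-B], where it is used for monotonicity but not for the error bound. Mirzanejad et al. [8] use related discretization and rounding estimates in finite-horizon MDPs. Our contribution is the short proof assembled from these ideas.

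## II. Preliminaries

### A. Cumulative Prospect Theory

Let $O\subseteq\mathbb Q$ be a set of $k$ *outcomes* with $0\in O$. A *prospect* is a probability distribution $p$ on $O$. We write $p[\ge o]$ for the probability of an outcome at least $o$, and likewise for other comparisons.

The *utility function* $u$ is non-decreasing with $u(0)=0$. The *weighting functions* $w^+,w^-\colon[0,1]\to[0,1]$ are continuous and non-decreasing, and they fix $0$ and $1$. The *CPT-function* is
$$
\mathsf{cpt}(p)=\sum_{o>0}u(o)\bigl(w^+(p[\ge o])-w^+(p[>o])\bigr)+\sum_{o<0}u(o)\bigl(w^-(p[\le o])-w^-(p[<o])\bigr).\tag{1}
$$
Let $u^*=\max_{o\in O}|u(o)|$. We assume $u^*>0$, since otherwise $\mathsf{cpt}$ vanishes.

The *standard parameters* [2] have $u(1)=1$, $u(-1)=-2.25$, and
$$w^\pm(x)=\frac{x^\gamma}{(x^\gamma+(1-x)^\gamma)^{1/\gamma}},$$
with $\gamma=0.61$ for $w^+$ and $\gamma=0.69$ for $w^-$.

### B. Markov Systems and Their Semantics

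An *MDP* $\mathcal M$ has a finite state set $S$, an initial state $s_0$, and a finite non-empty action set $A(s)$ for each state $s$. Each $a\in A(s)$ has a rational distribution $\delta(s,a)$ on $S$, whose support is the set of *successors*. A *Markov chain* (MC) has one action per state. A *strategy* $\sigma$ maps finite histories to distributions over available actions, and induces a probability measure $\mathbb P^\sigma$ on infinite paths.

A *weighted reachability objective* consists of targets $F\subseteq S$ and rewards $r\colon F\to\mathbb Q$. The payoff $\Phi$ of a path is the reward of its first target, or $0$ if it has none. As in [1], we assume without loss of generality that targets are absorbing and have non-zero reward. We put $r(s)=0$ for $s\notin F$ and $O=r(F)\cup\{0\}$. The encoding length of the MDP and objective together is $|\mathcal M|$.

### C. CPT-value and Problem Statement

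A strategy induces the prospect $p^\sigma(o)=\mathbb P^\sigma[\Phi=o]$. The *CPT-value* [1, Eq. (4)] is
$$V=\sup_\sigma\mathsf{cpt}(p^\sigma).$$

> **CPT-value approximation problem.** The input is an MDP with a weighted reachability objective, a precision $\varepsilon>0$ and a threshold $v$. Answer *true* if $V>v+\varepsilon$ and *false* if $V<v-\varepsilon$. In the remaining case either answer is allowed.

We use the cost model of [1]: the functions $u,w^+,w^-$ are fixed, and an oracle evaluates them and $\mathsf{cpt}$ at unit cost. The analysis in [1] treats the weighting functions as $L$-Lipschitz for a constant $L$. We do the same in Sec. IV and remove this restriction in Sec. V-A.

### D. Technical Notions Required for the Solution

We use two facts about linear inequalities [9].

- **(F1)** A linear image of a polyhedron is a polyhedron, and hence closed.
- **(F2)** Given a rational system of linear inequalities, one can find a rational solution or establish infeasibility in polynomial time.

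A set $T\subseteq S\setminus F$ is *safe* if every state in $T$ has an action whose successors all lie in $T$. Unions of safe sets are safe, so there is a largest safe set $Z$. To compute it in polynomial time, start from $S\setminus F$ and repeatedly delete any state that violates the condition.

## III. Mathematical Characterization

### A. Connection between Prospects and Flows

Imagine that the player may *halt* in a state $s\in F\cup Z$ and collect $r(s)$. Think of $z_s$ as the probability of halting in $s$, and of $y_{s,a}$ as the expected number of times that $a$ is played in $s$ before halting.

Formally, a *flow* is a pair $(y,z)$ of non-negative real vectors satisfying
$$
z_s+\sum_{a\in A(s)}y_{s,a}=\mathbf 1[s=s_0]+\sum_{t\in S}\sum_{a\in A(t)}y_{t,a}\,\delta(t,a)(s)\qquad\text{for all }s\in S,\tag{2}
$$
$$
z_s=0\qquad\text{for all }s\notin F\cup Z.\tag{3}
$$
Summing (2) over $s$ gives $\sum_s z_s=1$. Thus every flow defines a prospect
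$$p_z(o)=\sum_{s:\,r(s)=o}z_s .$$

**Theorem III.1 (Prospects and Flows).** The prospects induced by strategies are exactly the prospects defined by flows.

*Proof.* **From a strategy to a flow.** Fix $\sigma$. Let $\mu_n(s)$ be the probability of being in $s$ at time $n$. Let $\mu_n(s,a)$ be the probability of being there and playing $a$. For every $n$, the vectors
$$z_s=\mu_n(s),\qquad y_{s,a}=\sum_{m<n}\mu_m(s,a)$$
satisfy (2), since both sides equal $\sum_{m\le n}\mu_m(s)$.

Now let $z$ be a limit point of the state distributions $\mu_n$. By (F1), the set of $z\ge0$ for which (2) has a solution $y\ge0$ is closed, so this limit point has one too. Targets are absorbing, so for $s\in F$ the number $z_s$ is the probability of reaching $s$. Hence $p_z$ and $p^\sigma$ agree on all non-zero outcomes, and are therefore equal.

To prove (3), it suffices to show that
$$T=\{s\notin F\mid \mu_n(s)\not\to0\}$$
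is safe, because then $T\subseteq Z$. Each $s\in T$ has an action $a$ with $\mu_n(s,a)\not\to0$. Let $t$ be any successor under $a$, and let $E_n$ be the event of moving from $s$ via $a$ to $t$ at time $n$. Then
$$\mu_{n+1}(t)\ \ge\ \mathbb P^\sigma[E_n]=\mu_n(s,a)\,\delta(s,a)(t)\not\to0 .$$
If $t$ were a target, the events $E_n$ would be pairwise disjoint and their probabilities would tend to $0$. So $t\notin F$, and thus $t\in T$.

**From a flow to a strategy.** Fix a flow and let $x_s$ denote either side of (2). In state $s$, let the player choose action $a$ with probability $y_{s,a}/x_s$ and halt with probability $z_s/x_s$. By (2), only states with $x_s>0$ are visited, and we restrict attention to these.

Let $Q(t,s)=\sum_a y_{t,a}\,\delta(t,a)(s)/x_t$ be the transition matrix before halting, and let $e$ be the unit row vector of $s_0$. Equation (2) says $x=e+xQ$. Iterating gives $x\ge\sum_{m<n}eQ^m$ for all $n$. So the expected number $\nu_s$ of visits to $s$, up to and including the moment of halting, is at most $x_s$.

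In particular, the player halts almost surely. The probability of halting in $s$ is $\nu_s z_s/x_s\le z_s$. Both sides sum to $1$ over $s$, so this probability equals $z_s$.

By (3), halting can be carried out in $\mathcal M$. A target is absorbing anyway, and in $Z$ the player uses fixed actions that keep the path in $Z$ forever. Either way, halting in $s$ yields payoff $r(s)$, so the payoff has distribution $p_z$.

This player remembers one private bit, namely whether it has halted. To obtain a strategy as defined in Sec. II-B, let $\sigma(h)(a)$ be the conditional probability that the player chooses $a$ given the history $h$ (arbitrary if $h$ has probability $0$). By induction on length, every history has the same probability under $\sigma$ as under the player. Hence $p^\sigma=p_z$. ∎

*Key contribution.* Thm. III.1 is the only fact about MDPs that the algorithm uses. The rest of this section records consequences that are not needed for the main theorem.

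### B. Strategy Complexity

An MDP is *stopping* if it has an absorbing non-target sink such that every strategy almost surely reaches a target or this sink.

**Corollary III.2 (Strategy Complexity).** The value $V$ is attained by a randomized strategy with one randomly updated bit of memory. In a stopping MDP, it is attained by a memoryless randomized strategy.

*Proof.* The set of prospects is bounded, and it is closed by Thm. III.1 and (F1). So the continuous function $\mathsf{cpt}$ attains its maximum. Applying both halves of the preceding proof to an optimal strategy gives an optimal player with one bit. In a stopping MDP, the limit point $z$ is supported on the targets and the sink. The player then halts only in absorbing states, where the bit is unnecessary. ∎

**Example III.3.** Model Ex. I.1 by a state $s_0$ with two actions. The action *wait* is a self-loop. The action *bet* leads to targets with rewards $1$ and $-1$, each with probability $1/2$. Here $Z=\{s_0\}$, and a flow with $y_{s_0,\mathit{bet}}=q\in[0,1]$ gives each target probability $q/2$. With the standard parameters, its value is
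$$f(q)=w^+(q/2)-2.25\,w^-(q/2).$$
We have $f(0)=0$, and $f(1)<0$ because $w^+(1/2)<0.43$ and $w^-(1/2)>0.45$. For small $q>0$ we have $f(q)>0$, because $w^+(x)\sim x^{0.61}$ and $w^-(x)\sim x^{0.69}$ as $x\to0$.

A memoryless strategy bets with overall probability $0$ or $1$, and so does a deterministic one. Thus both memory and randomization are necessary. In particular, the sufficiency of memoryless strategies in [1, Cor. III.7] holds for the stopping quotient constructed there, but not for every MDP. △

**Remark 1 (Pareto frontier).** The connection to multi-objective reachability [1, Thm. III.6] also follows. Add a sink representing outcome $0$, and give each state of $Z$ a halting action leading to it. By the proof of Thm. III.1, every prospect of $\mathcal M$ is a vector of reachability probabilities in the new MDP. Conversely, every such vector is dominated by a prospect of $\mathcal M$, obtained by replacing the halting action with staying in $Z$. Distinct probability distributions are incomparable, so the prospects form exactly the Pareto frontier.

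## IV. Algorithm and Computational Complexity

### A. Algorithm and Complexity for MC

**Theorem IV.1 (MC complexity).** For MCs, the CPT-value approximation problem can be solved in polynomial time.

*Proof.* An MC has only one strategy, so by Thm. III.1 flows exist and all define its prospect. Find a flow using (F2) and evaluate $\mathsf{cpt}$. ∎

### B. Algorithm and Complexity for MDP

For each non-zero outcome, define its *tail probability* and weighting function by
$$
(\tau_o(p),\,w_o)=\begin{cases}(p[\ge o],\,w^+)&\text{if }o>0,\\ (p[\le o],\,w^-)&\text{if }o<0.\end{cases}
$$
An *$\eta$-grid* divides $[0,1]$ into consecutive closed intervals $I_1,\dots,I_N$ with rational endpoints, such that $w^+$ and $w^-$ vary by at most $\eta$ on each interval. For $L$-Lipschitz weighting functions, we take $N=\lceil L/\eta\rceil$ intervals of equal length.

> **Algorithm 1: Approximating the CPT-value**
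>
> 1. Compute $Z$ and an $\eta$-grid $I_1,\dots,I_N$ for $\eta=\varepsilon/(2u^*)$.
> 2. For every map $j\colon O\setminus\{0\}\to\{1,\dots,N\}$, look for a flow with $\tau_o(p_z)\in I_{j(o)}$ for all $o\ne0$. If one is found, record $\mathsf{cpt}(p_z)$.
> 3. Return the largest recorded number $\hat V$.

*Algorithm Overview.* Each $\tau_o(p_z)$ is a sum of variables $z_s$, so every search in Step 2 is a linear feasibility problem. The next lemma shows that it hardly matters which solution is found.

**Lemma IV.2 (Error Estimation).** Let $p,p'$ be prospects such that, for each $o\neq0$, the numbers $\tau_o(p)$ and $\tau_o(p')$ lie in a common interval of an $\eta$-grid. Then $|\mathsf{cpt}(p)-\mathsf{cpt}(p')|\le2u^*\eta$.

*Proof.* For $o\ne0$, let $\bar o$ be the neighbouring outcome in the direction of $0$, and put $c_o=u(o)-u(\bar o)$. Each strict tail in (1) is the tail of the next outcome away from $0$, or is zero if there is no such outcome. Collecting the terms that belong to the same tail gives
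$$
\mathsf{cpt}(p)=\sum_{o\ne0}c_o\,w_o(\tau_o(p)).\tag{4}
$$
Since $u$ is monotone, $\sum_{o\neq0}|c_o|=u(\max O)-u(\min O)\le2u^*$. Replacing $p$ by $p'$ changes each factor $w_o(\tau_o(p))$ by at most $\eta$. ∎

**Theorem IV.3 (MDP complexity).** Algorithm 1 returns a number $\hat V$ with $V-\varepsilon\le\hat V\le V$. For $L$-Lipschitz weighting functions, it solves the CPT-value approximation problem in time
$$
\left\lceil\frac{2Lu^*}{\varepsilon}\right\rceil^{k}\cdot\mathrm{poly}(|\mathcal M|).
$$

*Proof.* By Thm. III.1, every recorded number is the value of some strategy. Hence $\hat V\le V$.

Conversely, take any strategy $\sigma$ and choose $j$ with $\tau_o(p^\sigma)\in I_{j(o)}$ for all $o\neq0$. By Thm. III.1, the program for $j$ is feasible. By Lem. IV.2, the number recorded for it is at least $\mathsf{cpt}(p^\sigma)-\varepsilon$. Hence $\hat V\ge V-\varepsilon$, and it is correct to answer *true* exactly when $\hat V\ge v$.

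There are $N^{k-1}$ programs, where $N=\lceil2Lu^*/\varepsilon\rceil$. By (F2), each takes time $\mathrm{poly}(|\mathcal M|,\log N)\le N\cdot\mathrm{poly}(|\mathcal M|)$. ∎

**Corollary IV.4.** The CPT-value approximation problem is in EXPTIME, and it is fixed-parameter tractable with parameters $k$, $u^*$ and $1/\varepsilon$.

*Proof.* The second claim is immediate from Thm. IV.3. For the first, we count the magnitude of the utilities as part of the input, as is implicit in [1]. Then $k\log N$ is polynomial in the input length. ∎

**Remark 2 (Extracting a strategy).** The second half of the proof of Thm. III.1 turns the best flow into an $\varepsilon$-optimal strategy of the original MDP.

## V. Robustness of the Result

### A. Variations of the CPT-function

*Weighting Functions That Are Not Lipschitz.* In [1, App. C-C], Lipschitz-continuity of $w^\pm$ is inferred from monotonicity and boundedness. This fails for the standard parameters, where $w^\pm(x)/x\to\infty$ as $x\to0$. These functions are, however, Hölder-continuous. Indeed, $x^\gamma$ and $(1-x)^\gamma$ are $\gamma$-Hölder, and their sum lies in $[1,2]$, where $t\mapsto t^{-1/\gamma}$ is Lipschitz. In our proof, only the grid has to change.

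**Lemma V.1 (Grids).** For any continuous weighting functions, an $\eta$-grid with $N=\lceil4/\eta\rceil$ intervals can be computed by bisection. If the functions are Hölder-continuous, each endpoint takes $O(\log N)$ steps and has $O(\log N)$ bits.

*Proof.* Let $g=(w^++w^-)/2$, $\theta_0=0$ and $\theta_N=1$. For $0<i<N$, bisect $[0,1]$ while maintaining an interval $[a,b]$ with $g(a)<i/N\le g(b)$. Stop when $g(b)-g(a)\le1/N$, and set $\theta_i=b$. This happens eventually by continuity, and after $O(\log N)$ steps in the Hölder case.

Now $i/N\le g(\theta_i)<(i+1)/N$ for all $i$. So the $\theta_i$ increase, and $g$ varies by at most $2/N$ between consecutive ones. Both weighting functions are non-decreasing, so each varies there by at most $4/N\le\eta$. ∎

Thus Thm. IV.3 and Cor. IV.4 hold for all Hölder-continuous weighting functions, with running time $\lceil8u^*/\varepsilon\rceil^k\cdot\mathrm{poly}(|\mathcal M|)$. For merely continuous ones, the grid depends only on $N$, so the problem remains fixed-parameter tractable.

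*Other Functions of Prospects.* As in [1, Sec. V-A], $\mathsf{cpt}$ may be replaced by any function that is $\Lambda$-Lipschitz in the Euclidean norm. Each probability $p(o)$ is a constant plus a signed sum of at most two tails. So, on the uniform grid, prospects with the same map $j$ are at distance at most $2\sqrt k/N$. It suffices to take $N=\lceil2\sqrt k\,\Lambda/\varepsilon\rceil$.

### B. Variations of the Objective

*Minimization.* To approximate the infimum over strategies, return the smallest recorded number. The proof is symmetric.

*Many Outcomes.* Formula (4) also lets us remove $k$ from the exponent.

**Corollary V.2.** For Hölder-continuous weighting functions, the CPT-value approximation problem can be solved in time $2^{O(\lceil u^*/\varepsilon\rceil)}\cdot\mathrm{poly}(|\mathcal M|)$.

*Proof.* Round all utilities towards zero to multiples of $\varepsilon/4$. The factors multiplying them in (1) are non-negative and sum to at most $2$, so $\mathsf{cpt}$ changes by at most $\varepsilon/2$. Afterwards, at most $m=\lfloor4u^*/\varepsilon\rfloor$ positive and $m$ negative outcomes have $c_o\ne0$. By (4), only their tails need to be constrained.

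Run Algorithm 1 in this way with precision $\varepsilon/2$, using the grid of Lem. V.1 with $N=\lceil16u^*/\varepsilon\rceil$. Tails are monotone on each side of $0$. Assigning each tail to the first interval containing it shows that we need only the maps $j$ that are monotone on each side. There are at most $\binom{m+N}{m}^2\le4^{m+N}$ of these. The output differs from $V$ by at most $\varepsilon$, so comparing it with $v$ solves the problem. ∎

## VI. Conclusion

The approximation theorem for MDPs under CPT follows from two observations. The achievable prospects are a projection of an explicit polyhedron, and the CPT-function is nearly constant once every tail probability is confined to a grid interval.

We have treated weighted reachability, the setting of the main theorem of [1]. The reduction from mean payoff given there is a separate result, which we have not reproved. A natural next step is to refine the grid adaptively and evaluate the resulting algorithm in practice.
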